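\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Main result}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cal}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}

\title{Non-Distal Discrete Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct NIP expansions of $(\N,<)$, of Presburger arithmetic and of the real field that are not distal and have no distal expansion. In the last two cases it suffices to name one set of natural numbers. The expansion of the real field is d-minimal, so it defines no dense and codense set. The examples come from a general theorem which embeds finite graphs that are locally degenerate, such as sparse random graphs, into NIP expansions of $(\N,<)$.
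\end{abstract}

\maketitle

\section{Introduction}

Distal theories were introduced by Simon \cite{Simon-Distal} as the NIP theories that have no stable part. They have since become a standard setting for incidence combinatorics, beginning with the theorem of Chernikov and Starchenko \cite{CSt} that relations definable in distal structures have the strong Erd\H{o}s--Hajnal property. Many distal structures carry a linear order, and one would like to know which hypotheses force an ordered NIP structure to be distal. We show that neither a well-ordering nor topological tameness is enough.

Hieronymi and Nell \cite{HN} examined five families of NIP pairs $(\Cal A,B)$, where $\Cal A$ is an o-minimal expansion of an ordered group and $B\subseteq A$. They pointed out that the non-distal pairs on their list are exactly those that define a dense and codense set. It is now known that such a set does not prevent distality, even over a group or a field: dense pairs have distal expansions, by Nell \cite{Nell} for ordered vector spaces and by Fornasiero and Kaplan \cite{FK} for o-minimal fields. The other implication is the last of the following three questions, and the first two are its discrete counterparts.
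\begin{itemize}
\item[1.] Is every NIP expansion of $(\N,<)$ distal?
\item[2.] Is every NIP expansion of $(\Z,<,+)$ distal?
\item[3.] Is an NIP expansion of the real field distal if it defines no set that is dense and codense in an interval?
\end{itemize}
For the first two questions see Tong \cite{Tong} and Walsberg \cite{Walsberg}. To our knowledge, all previous results point to positive answers. Dp-minimal expansions of linear orders are distal \cite{Simon-Distal}. So is the real field with a predicate for $2^{\Z}$ \cite{HN}, and Tong \cite{Tong} and Okura \cite{Okura} proved that $(\Z,<,+,R)$ is distal for large classes of sparse sets $R$.

We answer all three questions negatively. For $0<\eps<1$, call a graph \emph{$\eps$-mixing} if it contains no complete bipartite graph $K_{t,t}$ for some $t$, and has arbitrarily large finite sets of vertices $V$ such that
\begin{itemize}
\item[a.] $V$ spans at least $|V|^{2-\eps}$ edges, and
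\item[b.] any two subsets of $V$ of size at least $|V|^{\eps}$ are joined by an edge.
\end{itemize}

\begin{thmA} Let $0<\eps<1$.
\begin{itemize}
\item[(i)] There is an $\eps$-mixing graph $E$ on $\N$ such that $(\N,<,E)$ is NIP.
\item[(ii)] Let $\Cal A$ be $(\Z,<,+)$, or an o-minimal expansion of $(\R,<,+)$ in a countable language. There is $B\subseteq\N$ such that $(\Cal A,B)$ is NIP and defines an $\eps$-mixing graph. If $\Cal A$ is o-minimal, then $(\Cal A,B)$ is d-minimal.
\end{itemize}
No model of the theory of any of these structures has a distal expansion.
\end{thmA}

\noindent So the combinatorial consequences of distality fail as well, and by a power that is as large as NIP allows. Condition a.\ also contrasts with the almost linear Zarankiewicz bounds for graphs definable in $(\R,<,+)$ \cite{BCSTT}.

Behind (i) is a general embedding theorem, Theorem \ref{thm:N}. Suppose that $c$ is fixed and that every subgraph of a finite graph $G_n$ with at most $n$ vertices has a vertex of degree at most $c$. Then all the $G_n$ are induced subgraphs of a single graph $E$ such that $(\N,<,E)$ is NIP. The difficulty lies in the order. In a finite ordered graph one can ask for the first neighbour of $y$ after $x$, and we need to control this function, and all functions like it, without knowing anything more about $G_n$. We therefore surround $G_n$ with $n$ layers of additional vertices, which supply predictable answers to such questions. A given formula can only tell boundedly many of the layers apart.

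Several ingredients have a history. The division of extensions into rigid and non-rigid ones comes from the work of Shelah and Spencer \cite{ShSp} on sparse random graphs, and a version based on degrees appears in the work of Hyttinen and Paolini \cite{HP} on free projective planes. Evans \cite{Evans} studied sparse structures through undefinable orientations of bounded out-degree. Shelah and Simon \cite{ShSi} observed that a linear order can be added to an NIP theory with trivial algebraic closure without losing NIP, but this gives no control over the order type. The passage from (i) to (ii) uses rapidly growing sequences in the manner of Friedman and Miller \cite{FM}.

\subsection*{Definitions and notations}
A partitioned formula $\varphi(x;y)$ is \emph{dependent} in a structure if the family of sets it defines has finite VC-dimension, and the structure is \emph{NIP} if all formulas are dependent. We use freely that Boolean combinations of dependent formulas are dependent, that NIP is preserved by interpretations, and that coloured linear orders, o-minimal structures and $(\Z,<,+)$ are NIP; see \cite{Simon-Book}.

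A theory is \emph{distal} if, whenever $I_1+(a)+I_2$ is an indiscernible sequence with $I_1,I_2$ infinite and without endpoints, and $I_1+I_2$ is indiscernible over a set $C$, the whole sequence is indiscernible over $C$. We only need the following consequence.

\begin{fact}[Chernikov and Starchenko \cite{CSt}]\label{fact:seh}
Let $R\subseteq M^p\times M^q$ be definable in a distal structure. There is $\delta>0$ such that all finite $X\subseteq M^p$ and $Y\subseteq M^q$ have subsets $X_0$ and $Y_0$ with $|X_0|\geq\delta|X|$ and $|Y_0|\geq\delta|Y|$ for which $X_0\times Y_0$ is contained in $R$ or disjoint from $R$.
\end{fact}

Let $\Cal A$ be an $\Cal L$-structure and let $B\subseteq A$ interpret a new predicate $U$. An $\Cal L(U)$-formula is \emph{bounded} if it has the form $Q_1z_1\in U\cdots Q_kz_k\in U\,\varphi(x,z)$, where the $Q_i$ are quantifiers and $\varphi$ is an $\Cal L$-formula. The \emph{induced structure} on $B$ has a relation $X\cap B^k$ for each $X\subseteq A^k$ definable in $\Cal A$.

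\begin{fact}[Chernikov and Simon {\cite[Corollary 2.5]{CS}}]\label{fact:pairs}
If $\Cal A$ and the induced structure on $B$ are NIP, and every $\Cal L(U)$-formula is equivalent in $(\Cal A,B)$ to a bounded formula, then $(\Cal A,B)$ is NIP.
\end{fact}

An expansion of $(\R,<)$ is \emph{d-minimal} if in every model of its theory, every definable subset of the line is the union of an open set and finitely many discrete sets. Such a set is not dense and codense in any interval.

Graphs are nonempty, undirected and without loops. An \emph{ordered graph} is a graph with a linear order on its vertices. A graph is \emph{$(c,n)$-degenerate} if each of its subgraphs with at most $n$ vertices has a vertex of degree at most $c$ in that subgraph. For example, the $(1,n)$-degenerate graphs are those of girth greater than $n$. An \emph{order formula} is a formula in the language $\{<\}$, possibly with quantifiers. Single letters often denote finite tuples.

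\section{Finite ordered graphs}\label{sec:finite}

In this section we construct the finite pieces of our examples. Fix an integer $c\geq1$. Given an ordered graph $H$, we define an ordered graph $H^+$ as follows.
\begin{itemize}
\item Its vertices are those of $H$, called \emph{old}, and the tuples $(x_0,i,x_1,\dots,x_c)$ with $x_0,\dots,x_c\in H$ and $i\in\{0,1\}$, called \emph{new}.
\item The edges between old vertices are those of $H$. The neighbours of the vertex $(x_0,0,x_1,\dots,x_c)$ are $x_1,\dots,x_c$, which need not be distinct. New vertices with $i=1$ are isolated.
\item The \emph{block} of $x\in H$ consists of $x$, followed by the new vertices with $x_0=x$ in lexicographic order. The blocks are arranged in the order of $H$.
\end{itemize}
There are three \emph{kinds} of vertices: old, new with $i=0$, and new with $i=1$. The \emph{coordinates} of a new vertex are $x_0,\dots,x_c$, and an old vertex is its own single coordinate. Taking coordinates is a bijection from the vertices of each kind onto $H$ or $H^{c+1}$. New vertices have degree at most $c$. In particular, if $H$ is $(c,n)$-degenerate, then so is $H^+$.

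\begin{thm}\label{thm:finite}
For each $n$, let $G_n$ be a finite $(c,n)$-degenerate ordered graph, and let $H_n$ be obtained from $G_n$ by $n$ applications of the operation $H\mapsto H^+$. Then for every $\{<,E\}$-formula $\varphi(x;y)$, the VC-dimension of $\varphi$ in $H_n$ is bounded independently of $n$.
\end{thm}

The proof takes up the rest of this section. By \L o\'s's theorem, it suffices to show that every nonprincipal ultraproduct of the $H_n$ is NIP. Fix a nonprincipal ultrafilter on $\N$.

\subsection*{The limit structure}
For $j\leq n$, let $H_{n,j}$ be obtained from $G_n$ by $n-j$ applications of the operation. Let $V_j$ be the ultraproduct of $(H_{n,j})_{n\geq j}$. Thus $V_0$ is the structure we are interested in, and $V_j=V_{j+1}^+$ for all $j$. Each $V_j$ is an infinite discrete order with endpoints, and each of its finite subgraphs has a vertex of degree at most $c$.

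We regard $(V_j)_{j\in\N}$ as a many-sorted structure in the countable language $\Cal L_0$ that has, for each $j$, symbols for
\begin{itemize}
\item the edge relation of $V_j$, the three kinds of vertices of $V_j$, and every relation on $V_j$ defined by an order formula;
\item the least element $\min$ of $V_j$, and the successor function $s$ of $V_j$, which fixes the greatest element;
\item the inclusion $\iota\colon V_{j+1}\to V_j$ and the coordinate maps $\pi_0,\dots,\pi_c\colon V_j\to V_{j+1}$, all of which send an old vertex to itself.
\end{itemize}
We usually suppress $\iota$.

Every finite subgraph of $V_j$ can be linearly ordered so that each vertex has at most $c$ earlier neighbours: put a vertex of degree at most $c$ last, and continue with the others. By compactness there is such an order $\prec$ on all of $V_j$. Choose functions $f_1,\dots,f_c\colon V_j\to V_j$ such that every neighbour $u\prec v$ of $v$ is among $f_1(v),\dots,f_c(v)$. These objects need not be definable, or have counterparts in the finite graphs. Let $\Cal L_1$ be $\Cal L_0$ together with the symbols $f_1,\dots,f_c$ on each sort.

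We now pass to an $\aleph_1$-saturated elementary extension $\M$ of the whole structure, including the orders $\prec$, and we write $V_j$ for its sorts. All the properties listed above persist. For $X\subseteq\M$, let $X_j$ be the part of $X$ of sort $V_j$.

\begin{defn}
Let $Y\subseteq V_j$. A finite set $Z\subseteq V_j$ is \emph{rigid over $Y$} if every vertex of $Z\setminus Y$ has more than $c$ neighbours in $Y\cup Z$. Let $\cl(Y)$ be the union of all such sets $Z$. We call $Y$ \emph{closed} if $\cl(Y)=Y$. A \emph{closed substructure} is an $\Cal L_0$-substructure $X$ of $\M$ such that every $X_j$ is closed.
\end{defn}

Clearly $Y\subseteq\cl(Y)$, all vertices of $\cl(Y)\setminus Y$ are old, and finite unions of sets rigid over $Y$ are rigid over $Y$. Moreover, $\cl(Y)$ is closed. Indeed, if $Z$ is rigid over $\cl(Y)$, then it is rigid over a finite subset of $\cl(Y)$. That subset lies in some $Z'$ rigid over $Y$, and then $Z\cup Z'$ is rigid over $Y$.

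\begin{lem}\label{lem:rigid}
If $Z$ is rigid over $Y$, then every element of $Z$ is obtained from an element of $Y$ by at most $|Z\setminus Y|$ applications of $f_1,\dots,f_c$. In particular, every $\Cal L_1$-substructure of $\M$ is a closed substructure.
\end{lem}
\begin{proof}
Suppose that $Z\setminus Y$ is nonempty, and let $z$ be its $\prec$-greatest element. As $z$ has more than $c$ neighbours in $Y\cup Z$, one of them, say $y$, satisfies $z\prec y$. Then $y\in Y$ and $z=f_h(y)$ for some $h$. Since $Z$ is rigid over $Y\cup\{z\}$, we conclude by induction on $|Z\setminus Y|$.
\end{proof}

\begin{defn}
Let $\Gamma$ be a graph, here allowed to be empty, on a set of variables $u_1,\dots,u_k,z_1,\dots,z_r$, such that every $z_i$ has degree greater than $c$. The associated \emph{pattern} $P(u_1,\dots,u_k)$ is the formula
\[
\exists z_1\cdots\exists z_r\,\Big(u_1,\dots,u_k,z_1,\dots,z_r\text{ are distinct}\ \wedge\bigwedge_{vw\text{ an edge of }\Gamma}E(v,w)\Big).
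\]
Its \emph{size} is $k+r$. A \emph{basic formula of level $j$} is a Boolean combination of order formulas and patterns, with all variables of sort $V_j$.
\end{defn}

We allow $r=0$, so $E(u_1,u_2)$ is a pattern. The witnesses $z_1,\dots,z_r$ for a pattern form a set that is rigid over its arguments. This has three consequences. All witnesses are old. The truth of a pattern at a tuple from a closed set $Y$ depends only on the graph induced on $Y$. Finally, by Lemma \ref{lem:rigid}, only finitely many vertices occur as witnesses for a given pattern at a given tuple.

The \emph{weight} of a basic formula is the sequence $(w_0,w_1,\dots)$, where $w_k$ is the number of occurrences of patterns of size $k$. We compare two weights at the largest index where they differ. This is a well-ordering.

\begin{lem}\label{lem:descent}
Let $\beta$ be a basic formula of level $j$, and assign a kind to each of its free variables. There is a basic formula $\beta'$ of level $j+1$ such that a tuple with the assigned kinds satisfies $\beta$ if and only if its coordinates satisfy $\beta'$. If some argument of a pattern in $\beta$ is assigned a new kind, then $\beta'$ has smaller weight than $\beta$.
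\end{lem}
\begin{proof}
The order between two vertices of given kinds is expressed by an order formula in their coordinates. A quantifier over $V_j$ can be replaced by three blocks of quantifiers over $V_{j+1}$, one for each kind. Hence order formulas translate into order formulas.

Now consider an occurrence of a pattern $P$ with graph $\Gamma$. If all its arguments are old, it translates into the same pattern on $V_{j+1}$, because witnesses are old.

Otherwise, let $I\neq\emptyset$ be the set of free variables of $P$ whose arguments are new. Let $Q$ be the set of quantified variables adjacent in $\Gamma$ to a member of $I$.  Let $P'$ be the pattern with graph $\Gamma\setminus I$ whose free variables are the members of $Q$ and the remaining $u_i$. This is a pattern, because the variables that are still quantified have lost no neighbours. All neighbours of a new vertex are among its coordinates, and witnesses are automatically distinct from new vertices. So $P$ holds if and only if the variables in $Q$ can be given values among the coordinates of the new arguments in such a way that
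\begin{itemize}
\item[(A)] the new arguments are distinct, and all edges of $\Gamma$ that meet $I$ are present,
\item[(B)] $P'$ holds in $V_{j+1}$.
\end{itemize}
There are finitely many ways to assign these values. Given the kinds, (A) is a Boolean combination of equalities between coordinates. Thus this occurrence of $P$ is replaced by a basic formula all of whose patterns have smaller size. The claim about the weight follows.
\end{proof}

The next lemma is the purpose of the construction.

\begin{lem}\label{lem:replace}
Let $X$ be a closed substructure, and let $A\subseteq V_j\setminus X_j$ be a nonempty finite set of old vertices. There are $a\in A$ and a new vertex $a^*\in V_j$ that satisfy the same basic formulas with parameters in $X_j\cup(A\setminus\{a\})$.
\end{lem}
\begin{proof}
Let $Y=\cl(X_j\cup A)$. Note that every new vertex in $Y$ belongs to $X_j$.

We claim that some $a\in A$ has at most $c$ neighbours in $Y$. Otherwise there is a set $Z$, rigid over $X_j\cup A$, that contains $c+1$ neighbours of each member of $A$. Then $Z\cup A$ is rigid over $X_j$. This is impossible, since $X_j$ is closed and $A\not\subseteq X_j$.

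Fix such an $a$, and let $N$ be its set of neighbours in $Y$. All members of $N$ are old. For a new member would lie in $X_j$ and have $a$ as a coordinate, giving $a\in X_j$. If $N\neq\emptyset$, let $a^*=(a,0,x_1,\dots,x_c)$, where $\{x_1,\dots,x_c\}=N$. If $N=\emptyset$, let $a^*=(a,1,\min,\dots,\min)$. In both cases the set of neighbours of $a^*$ in $V_j$ is $N$. Also $a^*\notin Y$, because $\pi_0(a^*)=a$.

We first treat patterns. Let $Y^*=Y\cup\{a^*\}$. All neighbours of $a^*$ lie in $Y$. Hence, if $Z$ is rigid over $Y^*$, then $Z\setminus\{a^*\}$ is rigid over $Y$. This shows that $Y^*$ is closed. The transposition of $a$ and $a^*$ is an automorphism of the graph induced on $Y^*$, so it preserves all patterns.

It remains to treat order formulas. Since $\min\in X$, the vertex $a$ has a predecessor $a^-$ in $V_{j+1}$. Let $J$ be the interval of $V_j$ that consists of the new vertices in the block of $a^-$ and the whole block of $a$. Its only old vertex is $a$. It contains no $b\in X_j$, since otherwise $a$ would equal $\pi_0(b)$ or $s(\pi_0(b))$. So $J$ contains none of the parameters. Each of $a$ and $a^*$ has infinitely many elements of $J$ on either side. In an infinite discrete order with endpoints, the type of a tuple is determined by its ordering and the finite distances among its entries and the endpoints. Therefore $a$ and $a^*$ satisfy the same order formulas over the parameters.
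\end{proof}

\begin{lem}\label{lem:exist}
Let $\sigma\colon X\to X'$ be an $\Cal L_0$-isomorphism between closed substructures. Let $\beta(x,y)$ be a basic formula of level $j$ and let $b$ be a tuple from $X_j$. If $\M\models\exists x\,\beta(x,b)$, then $\M\models\exists x\,\beta(x,\sigma b)$.
\end{lem}
\begin{proof}
We argue for all levels at once, by induction on the weight of $\beta$ and, for a fixed weight, on the length of $x$. Call a variable $x_i$ \emph{active} if it is an argument of a pattern in $\beta$.

Suppose first that no variable is active. As $X$ and $X'$ are closed, each pattern in $\beta$ has the same truth value at $b$ and at $\sigma b$. After substituting these truth values, $\exists x\,\beta(x,y)$ becomes an order formula, and $\sigma$ preserves order formulas.

Now suppose that there is an active variable, and let $e$ satisfy $\beta(x,b)$.

\emph{Case 1: $e_i\in X_j$ for some active $x_i$.} Move $x_i$ from $x$ to $y$, add $e_i$ to $b$, and apply the induction hypothesis.

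\emph{Case 2: $e_i$ is new for some active $x_i$.} Apply Lemma \ref{lem:descent} with the kinds of the entries of $e$ and $b$. The resulting formula $\beta'$ has smaller weight. It has a solution over the tuple $b'$ of coordinates of $b$, which lies in $X_{j+1}$. By induction it has a solution over $\sigma b'$. Since $\sigma$ preserves kinds and coordinates, the vertices with the assigned kinds and these coordinates satisfy $\beta(x,\sigma b)$.

\emph{Case 3: neither of the above holds.} Apply Lemma \ref{lem:replace} to the set $A$ of values of the active variables. Give the value $a^*$ to each active variable that had the value $a$. No pattern in $\beta$ changes its truth value. The statement that the inactive variables can be chosen so as to give the order formulas in $\beta$ their original truth values is itself an order formula in the other variables. So it remains true. We obtain a solution of $\beta(x,b)$ to which Case 2 applies.
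\end{proof}

\begin{lem}\label{lem:bf}
Every $\Cal L_0$-isomorphism between countable closed substructures is $\Cal L_0$-elementary.
\end{lem}
\begin{proof}
We show that these isomorphisms form a back-and-forth system. Let $\sigma\colon X\to X'$ be one of them. By Lemma \ref{lem:rigid}, any given element of $\M$ lies in a countable closed substructure $Y\supseteq X$. By symmetry it suffices to extend $\sigma$ to an isomorphism from $Y$ onto a closed substructure.

We first extend $\sigma$ to an $\Cal L_0$-embedding $\tau\colon Y\to\M$ that preserves all basic formulas. By saturation, we only need to consider a finite conjunction $\chi(e,b)$ of true conditions, with $e$ from $Y\setminus X$ and $b$ from $X$. Each condition is a basic formula, specifies a kind, or is an equation $v=\pi_h(u)$ or $u=\iota(v)$. Note that the graph of $s$ is given by an order formula.

Choose $J$ larger than the indices of all sorts occurring in $\chi$. Assign to each variable of sort $V_0$ the kind that its value has, and replace it by variables for its coordinates. By Lemma \ref{lem:descent}, basic formulas of level $0$ become basic formulas of level $1$. Conditions on kinds in $V_0$ become true, and equations linking $V_0$ to $V_1$ become equalities in $V_1$. Do the same with all variables of sort $V_1$, and so on. We arrive at a basic formula of level $J$ that has a solution over the iterated coordinates of $b$. By Lemma \ref{lem:exist}, it has a solution over their images under $\sigma$. Reassembling this solution with the assigned kinds gives a solution of $\chi(x,\sigma b)$. So $\tau$ exists.

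Suppose that some $\tau(Y_j)$ is not closed. Then there is a nonempty set $Z$ that is rigid over $\tau(Y_j)$ and disjoint from it. This set is the set of witnesses for some pattern $P(\tau u)$, where $u$ is a tuple from $Y_j$. Only finitely many vertices occur as witnesses for $P(u)$, and they all lie in $Y_j$. List them without repetition as a tuple $v$. Let $P^+$ be obtained from $P$ by adding one isolated free variable for each entry of $v$. Then $P^+(u,v)$ is false, while $Z$ shows that $P^+(\tau u,\tau v)$ is true. This contradicts the choice of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Two finite tuples with the same quantifier-free $\Cal L_1$-type generate isomorphic countable $\Cal L_1$-substructures. By Lemmas \ref{lem:rigid} and \ref{lem:bf}, they have the same complete $\Cal L_0$-type. By saturation and compactness, every $\Cal L_0$-formula is therefore equivalent in $\M$ to a quantifier-free $\Cal L_1$-formula.

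It remains to see that atomic $\Cal L_1$-formulas are dependent. All function symbols are unary, so every term contains at most one variable. Hence it is enough that each relation symbol is dependent for every partition of its arguments. This is trivial for the kinds. It holds for order formulas because linear orders are NIP. It holds for $E$ because $V_j$ contains no $K_{c+1,c+1}$. Thus $(V_0,<,E)$ is NIP.
\end{proof}

\section{The natural numbers}

We now place the graphs $H_n$ one after the other, and then choose the $G_n$ at random.

\begin{thm}\label{thm:N}
Let $c\geq1$, and for each $n$ let $G_n$ be a finite $(c,n)$-degenerate graph. There is a graph $E$ on $\N$ such that $(\N,<,E)$ is NIP and every $G_n$ is isomorphic to an induced subgraph of $E$. If all $G_n$ are $(c,2c+2)$-degenerate, then $E$ can be chosen to contain no $K_{c+1,c+1}$.
\end{thm}
\begin{proof}
Order each $G_n$ arbitrarily and form $H_n$ as in Theorem \ref{thm:finite}. Let $\Cal N$ be the ordered sum $H_0+H_1+\cdots$, with no edges between different summands. Its order type is $\omega$, and it contains every $G_n$ as an induced subgraph. The last assertion holds because $H\mapsto H^+$ preserves $(c,2c+2)$-degeneracy.

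Let $\varphi(x;y)$ have quantifier rank $q$. By a $q$-type we mean a type restricted to formulas of quantifier rank at most $q$. Let $\Cal I$ be the order $(\N,<)$ in which $n$ is coloured by the $q$-type of the empty tuple in $H_n$. There are finitely many colours. For a vertex $v$, let $\nu(v)$ be the index of its summand.

The $q$-type of a tuple $v$ in $\Cal N$ is determined by the $q$-type of $\nu(v)$ in $\Cal I$ and the $q$-types, in the summands that $v$ meets, of the corresponding subtuples of $v$. Indeed, in the Ehrenfeucht--Fra\"iss\'e game the second player chooses a summand by her strategy for $\Cal I$, and then a vertex by her strategy for the two matched summands. Hence $\varphi$ defines a Boolean combination of relations of the following two forms:
\begin{itemize}
\item[(A)] $\Cal I\models\chi(\nu(x);\nu(y))$;
\item[(B)] the subtuples $x'$ of $x$ and $y'$ of $y$ lie in one summand $H_n$, and $H_n\models\theta(x';y')$.
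\end{itemize}
Relations of form (A) have finite VC-dimension, since $\Cal I$ is NIP. So do those of form (B) in which $x'$ or $y'$ is empty. In the remaining case, suppose that (B) shatters a nonempty finite set $S$ of values of $x'$. Since $S$ itself is cut out, it lies in a single $H_n$, and each of its nonempty subsets is cut out by a tuple from $H_n$. After removing one element, $S$ is thus shattered by $\theta$ in $H_n$. By Theorem \ref{thm:finite}, $|S|$ is bounded. So $\varphi$ is dependent.
\end{proof}

\begin{proof}[Proof of part (i) of the main result]
Take an integer $c\geq4/\eps$ and fix $n$. Consider the random graph on $N$ vertices with edge probability $p=N^{-\eps/2}$, and let $N\to\infty$.

A graph with $k$ vertices and minimum degree greater than $c$ has at least $(c+1)k/2$ edges. The expected number of its copies is at most $N^{k-\eps(c+1)k/4}$, which tends to $0$. So with probability tending to $1$, the random graph is $(c,n+2c+2)$-degenerate. By Chebyshev's inequality, with probability tending to $1$ it has at least $pN^2/4\geq N^{2-\eps}$ edges.

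Any two sets of size at least $N^\eps$ contain disjoint subsets of size $m=\lfloor N^\eps/2\rfloor$. The probability that some two disjoint sets of size $m$ are joined by no edge is at most
\[
N^{2m}(1-p)^{m^2}\leq\exp\big(m(2\log N-pm)\big),
\]
which also tends to $0$. Let $G_n$ be a graph with $N\geq n$ vertices that has all three properties. Theorem \ref{thm:N} then gives an $\eps$-mixing graph $E$ such that $(\N,<,E)$ is NIP.
\end{proof}

The final assertion of the main result follows from the next lemma.

\begin{lem}\label{lem:nondistal}
If a structure defines an $\eps$-mixing graph without parameters, then no model of its theory has a distal expansion.
\end{lem}
\begin{proof}
In every model of the theory, the same formula defines a graph with the same finite induced subgraphs. This graph is again $\eps$-mixing; say it omits $K_{t,t}$. Suppose that the model has a distal expansion, and take $\delta$ from Fact \ref{fact:seh}. Choose a set $V$ satisfying b.\ and so large that $\delta|V|\geq\max\{t,|V|^\eps\}$. Apply Fact \ref{fact:seh} with $X=Y=V$. The sets $X_0$ and $Y_0$ are joined by an edge, so all pairs in $X_0\times Y_0$ are edges. This gives a copy of $K_{t,t}$, a contradiction.
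\end{proof}

\section{Discrete pairs}

In this section $\Cal A$ is $(\Z,<,+)$ or an o-minimal expansion of $(\R,<,+)$, in a countable language $\Cal L$. We may assume that $\Cal L$ has constants for $0$ and $1$. Part (ii) of the main result follows from part (i) and the next theorem.

\begin{thm}\label{thm:pairs}
Let $E$ be a graph on $\N$ such that $(\N,<,E)$ is NIP. There is $B\subseteq\N$ such that $(\Cal A,B)$ is NIP and a copy of $(\N,<,E)$ is definable without parameters from $<$, $+$ and $B$. If $\Cal A$ is o-minimal, then $(\Cal A,B)$ is d-minimal.
\end{thm}

Let $D\subseteq\N$ be infinite. Say that a formula $\varphi(x_1,\dots,x_k)$ is \emph{eventually constant} on $D$ if it has the same truth value at all tuples $d_1<\dots<d_k$ from $D$ with $d_1$ large enough. By Ramsey's theorem and diagonalization, we can fix an infinite set $D$ of powers of $5$ on which every $\Cal L$-formula without parameters is eventually constant. Transport $E$ to $D$ along the increasing bijection $\N\to D$, and set
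\[
B:=D\cup\{2d : d\in D\}\cup\{d+d' : d,d'\in D,\ E(d,d')\}.
\]
Expansions in base $5$ show that these three sets are disjoint, that a sum $d+d'$ determines $\{d,d'\}$, and that $D=\{x\in B: 2x\in B\}$. Distinct $d,d'\in D$ are adjacent if and only if $d+d'\in B$. So $(D,<,E)$ is definable as required.

\begin{lem}\label{lem:induced}
Every $\Cal L$-formula with parameters from $A$ is eventually constant on $D$. The induced structure on $B$ is NIP.
\end{lem}
\begin{proof}
Suppose that $\varphi(x,a)$ is not eventually constant. Then its truth value alternates along a sequence of increasing tuples from $D$, each lying entirely above the previous one. For each finite set of formulas without parameters, some tail of this sequence is indiscernible. By compactness, an instance of $\varphi$ alternates infinitely often along an indiscernible sequence in an elementary extension of $\Cal A$. This contradicts NIP.

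We deduce, by induction on $k$, that $X\cap D^k$ is definable in $(D,<)$ whenever $X\subseteq A^k$ is definable in $\Cal A$. There is $N$ such that, for tuples with all entries above $N$, membership in $X$ depends only on the order type. The remaining tuples lie in finitely many fibres obtained by fixing one entry, and the induction hypothesis applies to these fibres.

Now code the elements of $B$ by two copies of $D$ and the set of pairs $d<d'$ with $E(d,d')$. By the previous paragraph, this interprets the induced structure on $B$ in $(D,<,E)$.
\end{proof}

For $X\subseteq\R$, let $X'$ be its set of accumulation points in $\R$, and let $X^{(m)}$ be the result of applying this operation $m$ times. The operation is monotone and commutes with finite unions.

\begin{lem}\label{lem:closure}
Suppose that $\Cal A$ is o-minimal and $f\colon\R^{p+k}\to\R$ is $\emptyset$-definable in $\Cal A$. There are finitely many $\emptyset$-definable functions $g_i\colon\R^{p+2k}\to\R$ such that for all $a\in\R^p$, the topological closure $Z$ of $f(a,B^k)$ satisfies
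\[
Z\subseteq\bigcup_i g_i(a,B^{2k})\qquad\text{and}\qquad Z^{(2k+1)}=\emptyset.
\]
\end{lem}
\begin{proof}
Since $D\subseteq B\subseteq D\cup(D+D)$, it suffices to prove the following claim and iterate it. For $m\geq1$ and $\emptyset$-definable $h\colon\R^{p+m}\to\R$, there are finitely many $\emptyset$-definable functions $g$ such that $h(a,D^m)'\subseteq\bigcup_g g(a,D^{m-1})$ for all $a$.

Let $r\in h(a,D^m)'$. Then $r$ is the limit of the values of $h(a,\cdot)$ along a sequence of distinct tuples from $D^m$. After passing to a subsequence, these tuples have the same order type, and each entry is constant or tends to infinity. At least one entry tends to infinity. Thus
\[
r=\lim_{n\to\infty}h_0(a,e,t^n),
\]
where $h_0$ is one of the finitely many functions obtained from $h$ by permuting and identifying variables, $e$ is a tuple from $D$ of length less than $m$, and the $t^n\in D^l$ are increasing tuples whose first entries tend to infinity.

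Let $\eta>0$. By Lemma \ref{lem:induced}, the inequality $|h_0(a,e,t)-r|<\eta$ holds for all increasing $t\in D^l$ with $t_1$ large enough. By o-minimality, a definable subset of $\R$ that contains a tail of $D$ contains a ray. Apply this to $t_l,\dots,t_1$ in turn. Writing $\forall^\infty$ for ``for all sufficiently large real numbers'', we obtain
\[
\forall\eta>0\ \forall^\infty t_1\cdots\forall^\infty t_l\quad |h_0(a,e,t)-r|<\eta.
\]
This is an $\Cal L$-formula in $(a,e,r)$, and it has at most one solution $r$ for each $(a,e)$. So $r=g(a,e)$ for a $\emptyset$-definable function $g$ that depends only on $h_0$. Adding dummy variables proves the claim.
\end{proof}

Let $(\M,\B)$ now be an $\aleph_1$-saturated elementary extension of $(\Cal A,B)$.

\begin{lem}\label{lem:isolate}
For every finite tuple $a$ and element $b$ of $\M$, there is a countable tuple $e$ from $\B$ such that $\tp_{\Cal L}(b/ae)$ implies $\tp_{\Cal L}(b/a\B)$.
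\end{lem}
\begin{proof}
Let $K=\dcl_{\Cal L}(a\B)$. The statement is clear if $b\in K$, so suppose that $b\notin K$. The set $K$ is the union of countably many sets $X=f(a,\B^k)$, where $f$ is $\emptyset$-definable in $\Cal A$. For each such $X$ put
\[
u_X=\sup\{x\in X:x<b\},\qquad v_X=\inf\{x\in X:x>b\}.
\]
These exist in $\M\cup\{\pm\infty\}$ by elementarity. When finite, they lie in $K$. In the integer case they belong to $X$, and in the o-minimal case we use the inclusion in Lemma \ref{lem:closure}, which is a first-order statement. Hence $u_X<b<v_X$, and the interval $(u_X,v_X)$ is disjoint from $X$.

Choose $e$ such that all finite $u_X$ and $v_X$ lie in $\dcl_{\Cal L}(ae)$. Then $\tp_{\Cal L}(b/ae)$ determines the cut of $b$ in $K$, and in the integer case also the residues of $b$ modulo all standard integers. By o-minimality, or by Presburger's quantifier elimination, it determines $\tp_{\Cal L}(b/K)$.
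\end{proof}

\begin{lem}\label{lem:bounded}
Every $\Cal L(U)$-formula is equivalent in $(\Cal A,B)$ to a bounded formula.
\end{lem}
\begin{proof}
Up to equivalence, the bounded formulas include the atomic ones and are closed under Boolean operations and quantification over $U$. Write $a\sim a'$ if the tuples $a$ and $a'$ satisfy the same bounded formulas. By saturation, if $a\sim a'$ are countable and $e$ is a countable tuple from $\B$, then $ae\sim a'e'$ for some $e'$ from $\B$. By compactness, it suffices to show that $\sim$ has the back-and-forth property on finite tuples.

Let $a\sim a'$ be finite and let $b\in\M$. Take $e$ from Lemma \ref{lem:isolate}, take $e'$ with $ae\sim a'e'$, and take $b'$ with $\tp_{\Cal L}(aeb)=\tp_{\Cal L}(a'e'b')$. We claim that
\begin{equation}\label{eq:bounded}
(\M,\B)\models\theta(a,b,d)\leftrightarrow\theta(a',b',d')
\end{equation}
for every bounded $\theta$ and all finite tuples $d,d'$ from $\B$ with $aed\sim a'e'd'$.

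If $\theta$ is an $\Cal L$-formula, then some formula in $\tp_{\Cal L}(b/ae)$ implies $\theta(a,x,d)$ or implies its negation. This implication is part of the $\Cal L$-type of $aed$, so it transfers to $a'e'd'$ and gives \eqref{eq:bounded}. The general case follows by induction on the number of quantifiers over $U$, because $d$ and $d'$ can be extended within $\B$ while preserving $\sim$. Taking $d$ and $d'$ empty, we get $ab\sim a'b'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
By Lemmas \ref{lem:induced} and \ref{lem:bounded} and Fact \ref{fact:pairs}, $(\Cal A,B)$ is NIP.

Suppose that $\Cal A$ is o-minimal. Let $\theta(x,y)$ be a bounded formula with matrix $\varphi(x,y,z_1,\dots,z_k)$, where $x$ is a single variable. There are finitely many $\emptyset$-definable functions $f_i(y,z)$ whose values include all boundary points of $\varphi(\R,y,z)$. Given $a$, let $Z$ be the topological closure of $\bigcup_i f_i(a,B^k)$. On an interval disjoint from $Z$, every formula $\varphi(x,a,e)$ with $e\in B^k$ has constant truth value, and hence so does $\theta(x,a)$. Thus the boundary $W$ of $\theta(\R,a)$ is contained in $Z$.

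By Lemma \ref{lem:closure}, $W^{(2k+1)}=\emptyset$. This holds for all $a$ and is a first-order statement. So in every model of the theory, each set defined by $\theta$ is the union of its interior and at most $2k+1$ discrete sets. By Lemma \ref{lem:bounded}, $(\Cal A,B)$ is d-minimal.
\end{proof}

\subsection*{Optimality}
The bound $|V|^\eps$ in the main result cannot be replaced by $|V|^{o(1)}$. A dependent edge relation omits some induced bipartite graph. By Erd\H{o}s, Hajnal and Pach \cite{EHP}, there is then $\delta>0$ such that every large finite set $V$ has two subsets of size at least $|V|^\delta$ joined by all edges or by none.

In part (i) the binary relation cannot be replaced by unary predicates, since coloured linear orders are dp-minimal and hence distal \cite{Simon-Distal,Simon-Book}. In part (ii), NIP cannot be improved to strong dependence for $(\Z,<,+)$ or for the real field. By Dolich and Goodrick \cite{DG}, the former has no proper strongly dependent expansion, and strongly dependent expansions of the latter define no infinite discrete set. We do not know whether every strongly dependent expansion of $(\N,<)$ is distal.

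\end{document}
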